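# A short proof of the quantum affine Schur–Weyl duality of Kang, Kashiwara and Kim

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kashiwara and Kim attached to a family of good $U_q'(\mathfrak g)$-modules a tensor functor $\mathcal F$ on modules over a Khovanov–Lauda–Rouquier algebra. They proved that $\mathcal F$ is exact in finite type $A,D,E$. For the vector representation of $U_q'(\widehat{\mathfrak{sl}}_N)$, they proved that $\mathcal F$ factors through a rigid graded category $\mathcal T_J$ whose Grothendieck ring at $q=1$ is that of the Hernandez–Leclerc category $\mathcal C_J$. We give shorter proofs of both results. Exactness follows from a degree count, which also reproves the finiteness of the global dimension without geometry or PBW bases. The properties of $\mathcal T_J$ follow from a faithfulness statement, which we establish first.

## Introduction

The quantum affine Schur–Weyl duality relates affine Hecke algebras to $U_q'(\widehat{\mathfrak{sl}}_N)$ (see [CP]). Kang, Kashiwara and Kim [KKK] extended it to all quantum affine algebras by using Khovanov–Lauda–Rouquier algebras ([KL, R]).

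Their construction starts from good $U_q'(\mathfrak g)$-modules $V_i$ and non-zero scalars $X(i)$, indexed by a set $J$. The poles of the normalized R-matrices define a quiver on $J$, and hence algebras $R(\beta)$. A completed tensor space $\widehat V^{\otimes\beta}$ then gives a functor
$$\mathcal F(M)=\widehat V^{\otimes\beta}\otimes_{R(\beta)}M.$$
Write $\mathcal A$ for the direct sum of the categories of finite-dimensional graded $R(\beta)$-modules. The main result of [KKK] has two parts.

**Theorem A.** *The functor $\mathcal F$ is a tensor functor from $\mathcal A$ to the category of finite-dimensional integrable $U_q'(\mathfrak g)$-modules. If the quiver is of finite type $A,D,E$, then $\mathcal F$ is exact on the category of all graded $R(\beta)$-modules.*

For the second part, let $V$ be the vector representation of $U_q'(\widehat{\mathfrak{sl}}_N)$, $N\ge2$, and take $J=\mathbb Z$, $V_j=V$, $X(j)=q^{2j}$. Let $\mathcal C_J$ be the Serre subcategory generated by the tensor products of the modules $V_{q^{2j}}$. Let $L(a,b)$ be the one-dimensional module with word $(a,a+1,\dots,b)$. The category $\mathcal T_J$ is obtained from $\mathcal A$ by killing every $L(a,a+N)$ and identifying every $L(a,a+N-1)$ with the unit object. The precise definition is recalled in §3.

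**Theorem B.** *The category $\mathcal T_J$ is a well-defined abelian rigid graded tensor category. With the normalization of §3.3, $\mathcal F$ factors through an exact tensor functor $\widetilde{\mathcal F}\colon\mathcal T_J\to\mathcal C_J$, which induces a ring isomorphism*
$$K(\mathcal T_J)/(q-1)K(\mathcal T_J)\xrightarrow{\ \sim\ }K(\mathcal C_J).$$

We prove both theorems, simplifying the argument in three places.

1. **Exactness.** The original proof quotes the finiteness of the global dimension of $R(\beta)$. That result was proved by geometry in [Kat], by cuspidal modules and case-by-case computations in [McN, BKM], by affine cellularity in [KLo], and by determinantial modules in [Mur]. We prove it directly. If $(\alpha_i,\beta)>0$, a simple module with no word beginning with $i$ is a direct summand of the cokernel of an injection between two convolution products. Induction on the height does the rest.

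2. **The category $\mathcal T_J$.** A comparison of two polynomial rings shows at the outset that $\mathcal F$ is faithful once the $L(a,a+N)$ are killed. Identities between morphisms can then be checked on vector spaces. One scalar computation replaces the analysis of R-matrices between segment modules and the verification of the commutation axioms.

3. **Rigidity.** In [KKK], duals of the modules $\mathbf k[z]/(z^m)$ are constructed explicitly, and [KKOP] also proceeds through these modules. A faithful functor to vector spaces reduces the problem to $m=1$, because a block triangular matrix with invertible diagonal blocks is invertible.

The injection used in (1) comes from Kang–Kashiwara [KK] and, in the present setting, from Vera [V]. Our splitting is a weak form of their categorical $\mathfrak{sl}_2$-relations. What we add is its proof by a degree count and its application to the global dimension. The principle in (3), that extensions of dualizable objects are dualizable, is known ([T], [EP, §4], [CS, Appendix C]).

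The bimodule, the dimension shifting in Corollary 1.3.2, and the test vector and normalizing factors in §3.3 are taken from [KKK]. We include the arguments for them. Besides foundational facts on the two kinds of algebras, we quote the classical descriptions of their Grothendieck rings in type $A$, and Tannaka reconstruction. We do not treat the supplementary results of [KKK] on simple objects and on $t$-deformations.

Section 1 concerns Khovanov–Lauda–Rouquier algebras alone. Theorem A is proved in Section 2 and Theorem B in Section 3. The appendix contains the lemma on duals.

## Convention

(i) The base field is $\mathbf k$. It is arbitrary in Section 1 and is the algebraic closure of $\mathbb C(q)$ afterwards. In Section 3 one may also take $\mathbf k=\mathbb C(q)$.

(ii) The letter $q$ also denotes the grading shift, $(qM)_k=M_{k-1}$. We abbreviate $K(\cdot)/(q-1)K(\cdot)$ to $K(\cdot)_{q=1}$.

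(iii) The symbol $\delta(\cdot)$ is the truth value, $1$ or $0$, of a statement.

## 1. Khovanov–Lauda–Rouquier algebras

### 1.1. Definition and basic properties

Let $J$ be a set, and let $d_{ij}\ge0$ be integers with $d_{ii}=0$. Put
$$Q_{ij}(u,v)=\delta(i\ne j)(u-v)^{d_{ij}}(v-u)^{d_{ji}},\qquad(\alpha_i,\alpha_j)=2\delta_{ij}-d_{ij}-d_{ji}.$$
For $\beta\in\mathsf Q^+=\bigoplus_i\mathbb Z_{\ge0}\alpha_i$ of height $n$, let $J^\beta$ be the set of words $\nu\in J^n$ with $\sum_k\alpha_{\nu_k}=\beta$.

The algebra $R(\beta)$ is generated by the commutative algebra
$$\mathbb P_\beta=\bigoplus_{\nu\in J^\beta}\mathbf k[x_1,\dots,x_n]e(\nu)$$
and elements $\tau_1,\dots,\tau_{n-1}$, subject to
$$\begin{gathered}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad\tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
\tau_k^2e(\nu)=Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)=(\delta_{l,k+1}-\delta_{l,k})\,\delta_{\nu_k,\nu_{k+1}}e(\nu),\\
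(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+2}}\frac{Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})-Q_{\nu_k\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(\nu).
\end{gathered}$$
It is graded by $\deg x_k=2$ and $\deg\tau_ke(\nu)=-(\alpha_{\nu_k},\alpha_{\nu_{k+1}})$. It has an anti-involution fixing the generators.

A *word of $M$* is a word $\nu$ with $e(\nu)M\neq0$. Concatenation embeds $R(\beta)\otimes R(\gamma)$ in $R(\beta+\gamma)$, and we write $e(\beta,\gamma)$ for the image of $1$. The *convolution* $M\circ M'$ is the module induced from $M\boxtimes M'$.

We use the following facts ([KL, §2 and Corollary 3.19], [R, §3]).

* **(K1)** The algebra $R(\beta)$ is free over $\mathbb P_\beta$ on either side, with basis $\{\tau_w\}_{w\in\mathfrak S_n}$ given by a choice of reduced expressions. Modulo terms with fewer $\tau$'s, we have $\tau_wf=w(f)\tau_w$, and $\tau_u\tau_v$ is $\tau_{uv}$ or $0$ according as the lengths add or not. Hence induction is exact and preserves projectives, and $M\circ M'=\bigoplus_w\tau_w(M\boxtimes M')$, the sum being over shuffles.
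* **(K2)** The algebra $R(\beta)$ is noetherian, and its grading is bounded below with finite-dimensional pieces. Up to shift it has finitely many simple graded modules. They are finite-dimensional and absolutely simple.
* **(K3)** The algebra $R(n\alpha_i)$ is a matrix algebra over a polynomial ring.

Define the *intertwiner* $\varphi_k$ by $\varphi_ke(\nu)=(\tau_k(x_k-x_{k+1})+1)e(\nu)$ if $\nu_k=\nu_{k+1}$, and by $\varphi_ke(\nu)=\tau_ke(\nu)$ otherwise. The relations give
$$\varphi_kx_l=x_{s_k(l)}\varphi_k,\qquad\varphi_k^2e(\nu)=\bigl(Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})+\delta_{\nu_k,\nu_{k+1}}\bigr)e(\nu).\tag{1.1.1}$$

### 1.2. A splitting

Fix $\beta$ of height $n$ and $i\in J$ such that
$$h:=(\alpha_i,\beta)>0.$$
Put $P=R(\alpha_i)=\mathbf k[z]$. For an $R(\gamma+\alpha_i)$-module $Y$, let $EY=e(\gamma,\alpha_i)Y$. This is an $R(\gamma)[t]$-module, where $t$ acts as the last of the variables $x_k$. The functor $E$ is exact.

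Let $M$ be a finite-dimensional graded $R(\beta)$-module. By (K1),
$$P\circ M=\bigoplus_{a=1}^{n+1}\tau_{a-1}\cdots\tau_1(P\boxtimes M),\qquad M\circ P=\bigoplus_{a=1}^{n+1}\tau_a\cdots\tau_n(M\boxtimes P).\tag{1.2.1}$$
Separating the summand $a=n+1$ from the others gives the Mackey sequences of $R(\beta)[t]$-modules ([KL, Proposition 2.18]):
$$0\to P\circ EM\to E(P\circ M)\to q^{-h}M[t]\to0,\tag{1.2.2}$$
$$0\to M[t]\to E(M\circ P)\to q^{-2}\,EM\circ P\to0.\tag{1.2.3}$$
On $P\circ EM$ and $EM\circ P$, the variable $t$ acts through $EM$, and is therefore nilpotent.

**Lemma 1.2.1** (cf. [KK, V]). *Assume that no word of $M$ begins with $i$. Then $f\otimes m\mapsto\tau_1\cdots\tau_n(m\otimes f)$ defines an injective homomorphism $\rho\colon P\circ M\to M\circ P$ of degree $-h$.*

*Proof.* By the assumption, $e(\alpha_i,\beta)(M\circ P)$ is the summand $a=1$ in (1.2.1). Moving a generator of $R(\alpha_i)\otimes R(\beta)$ through $\tau_1\cdots\tau_n$ produces an error with fewer than $n$ factors $\tau$. This error lies both in $e(\alpha_i,\beta)(M\circ P)$ and in the sum of the summands $a\ge2$, so it vanishes. Thus $\rho$ is well defined. It is $\mathbf k[z]$-linear for the action of $z$ through $P$.

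Since $P\circ M$ is free over $\mathbf k[z]$, it suffices to prove injectivity on $Y=\mathbf k(z)\otimes_{\mathbf k[z]}(P\circ M)$. The $x_k$ act triangularly with respect to (1.2.1). Hence $Y=\bigoplus_aY_a$, where $Y_a$ is the joint generalized eigenspace on which $x_a$ has eigenvalue $z$ and the other variables have eigenvalue $0$. Moreover, $Y_1$ is spanned by $P\boxtimes M$.

By (1.1.1), $\varphi_a$ maps $Y_{a+1}$ injectively into $Y_a$. So every non-zero submodule of $Y$ meets $Y_1$. But $\rho$ is injective on $Y_1$ by (1.2.1). ∎

The next proposition is the main step.

**Proposition 1.2.2.** *Assume in addition that $M$ is simple. Then, up to grading shifts, there is an exact sequence*
$$0\to P\circ EM\to EM\circ P\to C\to0$$
*in which $C$ has $M$ as a direct summand.*

*Proof.* Let $T=\rho(P\circ EM)\subset E(M\circ P)$, and put
$$C=E(M\circ P)/(M[t]+T).$$
Since $T$ is $t$-torsion, it meets $M[t]$ trivially. The exact sequence now follows from (1.2.3) and the injectivity of $\rho$.

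Invert $t$ in (1.2.2) and (1.2.3). The torsion terms disappear, and $E\rho$ becomes an injective $R(\beta)[t^{\pm1}]$-linear map
$$\theta\colon M[t^{\pm1}]\to M[t^{\pm1}]$$
of degree $-2h$. Write $\theta(m)=\sum_k\theta_k(m)t^k$ for $m\in M$. Then $\theta_k$ is an endomorphism of $M$ of degree $-2h-2k$. An endomorphism of non-zero degree is nilpotent, hence zero by simplicity. Therefore
$$\theta=\theta_{-h}\,t^{-h},$$
and $\theta_{-h}$ is an automorphism of $M$.

Let $\operatorname{res}\colon E(M\circ P)\to M[t^{\pm1}]\to M$ be the coefficient of $t^{-1}$. It kills $M[t]$ and $T$, so it is defined on $C$. By (1.2.2), $E\rho$ induces a map $M[t]\to C$. As $h\ge1$, we may form the composition
$$M\xrightarrow{\ t^{h-1}\ }M[t]\longrightarrow C\xrightarrow{\ \operatorname{res}\ }M.$$
This composition equals $\theta_{-h}$, so $M$ is a direct summand of $C$. ∎

### 1.3. Global dimension and flatness

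In this subsection we assume
$$(\beta,\beta)>0\quad\text{for every non-zero }\beta\in\mathsf Q^+.\tag{1.3.1}$$
This holds in the finite types $A,D,E$ and in type $A_\infty$.

**Theorem 1.3.1** (Kato, McNamara). *For each $\beta$, the projective dimensions of the finitely generated graded $R(\beta)$-modules are bounded.*

*Proof.* We first show, by induction on the height, that every simple graded module $M$ has finite projective dimension. The same then holds for every finite-dimensional graded module.

Let $\beta\ne0$. By (1.3.1), some $i$ satisfies $(\alpha_i,\beta)>0$. By (K3) we may assume that $\beta$ is not a multiple of $\alpha_i$. We use a second induction on the largest $m$ such that a word of $M$ begins with $m$ letters $i$.

Suppose $m=0$. Then $EM$ has finite projective dimension by the first induction. Since $P$ is projective, so do $P\circ EM$ and $EM\circ P$. Proposition 1.2.2 gives the claim.

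Suppose $m>0$, and put $e=e(m\alpha_i,\beta-m\alpha_i)$. The composition factors of $eM$ are outer tensor products of simple modules of smaller heights. So the induced module $\widetilde M$ of $eM$ has finite projective dimension, and it maps onto $M$. In a word of $eM$ the letter in position $m+1$ is not $i$. Hence only the trivial shuffle contributes to $e\widetilde M$, and $e\widetilde M\to eM$ is bijective. The kernel of $\widetilde M\to M$ is therefore killed by $e$, and the second induction applies to its composition factors. This proves the claim.

By (K2) and the anti-involution, the simple graded right modules have projective dimension at most some $d$. Tensoring them with a minimal graded projective resolution of a finitely generated module shows that this resolution has length at most $d$. ∎

**Corollary 1.3.2.** *If a right $R(\beta)$-module $W$ is flat over $\mathbb P_\beta$, then $W\otimes_{R(\beta)}-$ is exact on graded modules.*

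*Proof.* Write $R=R(\beta)$ and $\mathbb P=\mathbb P_\beta$. Define $\operatorname{tr}\colon R\to\mathbb P$ by $\operatorname{tr}(\sum_wf_w\tau_w)=f_{w_0}$, where $w_0$ is the longest element. For a graded module $M$, let $M^{w_0}$ be $M$ with its $\mathbb P$-action twisted by $w_0$. Consider the $R$-linear map
$$R\otimes_{\mathbb P}M^{w_0}\to\operatorname{Hom}_{\mathbb P}(R,M),\qquad r\otimes m\mapsto\bigl(s\mapsto\operatorname{tr}(sr)m\bigr).$$
It is bijective, because the matrix $(\operatorname{tr}(\tau_u\tau_{v^{-1}w_0}))_{u,v}$ is unitriangular by (K1). Since $W$ is flat over $\mathbb P$, the functors $\operatorname{Tor}^R_k(W,-)$ vanish on this module for $k\ge1$.

Now $M$ embeds in $\operatorname{Hom}_{\mathbb P}(R,M)$ by $m\mapsto(s\mapsto sm)$, with graded cokernel $M_1$. Iterating, we obtain graded modules $M_k$ with
$$\operatorname{Tor}^R_1(W,M)\simeq\operatorname{Tor}^R_{k+1}(W,M_k).$$
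The right side vanishes for large $k$, by Theorem 1.3.1 and the compatibility of $\operatorname{Tor}$ with direct limits. ∎

## 2. The duality functor

### 2.1. R-matrices

We use the coproduct $\Delta e_i=e_i\otimes K_i^{-1}+1\otimes e_i$, $\Delta f_i=f_i\otimes1+K_i\otimes f_i$ on $U_q'(\mathfrak g)$. The module $M_z$ is obtained from $M$ by multiplying the actions of $e_0$ and $f_0$ by $z$ and $z^{-1}$.

We need only the following properties of good modules ([Kas, §§8–9]). For two good modules there is a normalized R-matrix
$$R^{\rm norm}_{M,M'}\colon M_z\otimes M'_{z'}\to M'_{z'}\otimes M_z.$$
It is $U_q'(\mathfrak g)$-linear and rational in $z'/z$. These maps satisfy the Yang–Baxter equation and $R^{\rm norm}_{M',M}R^{\rm norm}_{M,M'}=1$. Finally, $R^{\rm norm}_{M,M}$ is regular and equal to the identity at $z=z'$.

### 2.2. The bimodule $\widehat V^{\otimes\beta}$

Given $(V_i,X(i))_{i\in J}$, let $d_{ij}$ be the order of the pole of $R^{\rm norm}_{V_i,V_j}$ at $z'/z=X(j)/X(i)$. Choose $c_{ij}\in\mathbf k[[u,v]]$ with
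$$c_{ii}=1,\qquad c_{ij}(u,v)c_{ji}(v,u)=1,\tag{2.2.1}$$
and put $P_{ij}(u,v)=(u-v)^{d_{ij}}c_{ij}(u,v)$. Define
$$\widehat V^{\otimes\beta}=\bigoplus_{\nu\in J^\beta}(V_{\nu_1}\otimes\cdots\otimes V_{\nu_n})[[x_1,\dots,x_n]],$$
where the $k$-th factor has spectral parameter $X(\nu_k)(1+x_k)$.

Let $\mathbb K_\beta=\bigoplus_\nu\operatorname{Frac}(\mathbf k[[x_1,\dots,x_n]])e(\nu)$, and let $r_k$ denote the simple reflections in $\mathbb K_\beta\rtimes\mathfrak S_n$. By §2.1, this algebra acts from the right on $\widehat V^{\otimes\beta}$ after extension of scalars to $\mathbb K_\beta$. Here $r_k$ applies $R^{\rm norm}$ to the factors $k,k+1$ and exchanges $x_k$ with $x_{k+1}$. The action commutes with $U_q'(\mathfrak g)$.

The polynomial representation ([R, Proposition 3.12]) embeds $R(\beta)$ in $\mathbb K_\beta\rtimes\mathfrak S_n$ by
$$e(\nu)\tau_k=\begin{cases}e(\nu)P_{\nu_k\nu_{k+1}}(x_k,x_{k+1})\,r_k&\text{if }\nu_k\ne\nu_{k+1},\\e(\nu)(r_k-1)(x_k-x_{k+1})^{-1}&\text{if }\nu_k=\nu_{k+1}.\end{cases}$$
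These operators preserve $\widehat V^{\otimes\beta}$. In the first case $P_{\nu_k\nu_{k+1}}$ cancels the pole of the R-matrix. In the second case $r_k$ is regular and congruent to $1$ modulo $x_k-x_{k+1}$.

Thus $\widehat V^{\otimes\beta}$ is a $(U_q'(\mathfrak g),R(\beta))$-bimodule, and $\mathcal F$ is defined. In both cases we have
$$e(\nu)\varphi_k=e(\nu)P_{\nu_k\nu_{k+1}}(x_k,x_{k+1})\,r_k.\tag{2.2.2}$$

### 2.3. Proof of Theorem A

Let $M$ and $M'$ be finite-dimensional graded modules over $R(\beta)$ and $R(\gamma)$. The $x_k$ act nilpotently on $M$. So $\widehat V^{\otimes\beta}\otimes_{\mathbb P_\beta}M$ is finite-dimensional and integrable, and so is its quotient $\mathcal F(M)$.

The homogeneous symmetric polynomials in all the $x_k$ are central in $R(\beta)\otimes R(\gamma)$, and those of sufficiently large degree kill $M\boxtimes M'$. Modulo the latter, the natural bimodule map
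$$\widehat V^{\otimes\beta}\otimes\widehat V^{\otimes\gamma}\to\widehat V^{\otimes(\beta+\gamma)}e(\beta,\gamma)$$
is bijective. Tensoring with $M\boxtimes M'$ gives $\mathcal F(M)\otimes\mathcal F(M')\simeq\mathcal F(M\circ M')$. These isomorphisms come from concatenation, so they are associative and unital.

Finally, $\widehat V^{\otimes\beta}$ is flat over $\mathbb P_\beta$. By Corollary 1.3.2, $\mathcal F$ is exact whenever (1.3.1) holds. ∎

## 3. The algebra $U_q'(\widehat{\mathfrak{sl}}_N)$ and the category $\mathcal T_J$

### 3.1. Segment modules

Let $u_1,\dots,u_N$ be the standard basis of $V$. The normalized R-matrix $V_z\otimes V_{z'}\to V_{z'}\otimes V_z$ fixes each $u_i\otimes u_i$, and for $i\ne j$ it is given by
$$u_i\otimes u_j\mapsto\frac{(1-q^2)\,z^{\delta(i<j)}z'^{\,\delta(i>j)}}{z'-q^2z}\,u_i\otimes u_j+\frac{q(z'-z)}{z'-q^2z}\,u_j\otimes u_i.\tag{3.1.1}$$
Take $J=\mathbb Z$, $V_j=V$ and $X(j)=q^{2j}$. Then $d_{ij}=\delta(j=i+1)$, and we may write $\alpha_j=\epsilon_j-\epsilon_{j+1}$ with the $\epsilon_j$ orthonormal. Condition (1.3.1) holds, so $\mathcal F$ is exact.

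For $a\le b$, let $L(a,b)$ be the one-dimensional module in degree $0$ with word $\nu=(a,\dots,b)$, on which all $x_k$ and $\tau_k$ vanish. Its *length* is $\ell=b-a+1$. We put
$$L(a)=L(a,a),\qquad L_a=L(a,a+N-1),\qquad\beta_a=\epsilon_a-\epsilon_{a+N}.$$

**Lemma 3.1.1.** *The module $\mathcal F(L(a,b))$ is a fundamental module of highest weight $\varpi_\ell$ if $\ell<N$. It is trivial if $\ell=N$, and zero if $\ell>N$. Moreover, $\mathcal F(L(a+1,b+1))\simeq\mathcal F(L(a,b))_{q^2}$.*

*Proof.* The module $L(a,b)$ is the quotient of $R(\beta)e(\nu)$ by the submodule generated by the $x_ke(\nu)$ and $\tau_ke(\nu)$. So $\mathcal F(L(a,b))$ is the quotient of $V_{q^{2a}}\otimes\cdots\otimes V_{q^{2b}}$ by the images of the R-matrices at $z=q^2z'$ in adjacent factors.

By (3.1.1), the image of this R-matrix is spanned by the vectors $u_i\otimes u_i$ and $u_j\otimes u_i+q\,u_i\otimes u_j$ $(i<j)$. The quotient is therefore the quantum exterior power $\Lambda_q^\ell V$. It has a basis given by the $u_{i_1}\otimes\cdots\otimes u_{i_\ell}$ with $i_1>\dots>i_\ell$. For $\ell<N$ it is simple of highest weight $\varpi_\ell$ already over $U_q(\mathfrak{sl}_N)$. All the assertions follow. ∎

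Let $Z_m(j)$ be the $R(\alpha_j)$-module $\mathbf k[z]/(z^m)$. Then $Z_m(\nu_1)\circ\cdots\circ Z_m(\nu_n)$ is the quotient of $R(\beta)e(\nu)$ by the submodule generated by the $x_k^me(\nu)$. Hence we have:

* **(Z)** Every object of $\mathcal A$ is a quotient of a finite direct sum of shifts of products of modules $Z_m(j)$.

### 3.2. Faithfulness

We quote two classical descriptions of Grothendieck rings. Neither involves the functor $\mathcal F$.

* **(G1)** The ring $K(\mathcal A)_{q=1}$ is commutative and is generated by the classes $[L(a,b)]$. This is the counterpart of Zelevinsky's theorem [Z]; see [KL, Theorem 3.17] and [KR, Theorem 7.2 and §8].
* **(G2)** There is a Serre subcategory $\mathcal C_{\mathbb Z}$ of finite-dimensional $U_q'(\widehat{\mathfrak{sl}}_N)$-modules which contains $V$ and is closed under tensor products. Its Grothendieck ring is the polynomial ring over $\mathbb Z$ on the fundamental modules it contains. For each $1\le\ell<N$, those of highest weight $\varpi_\ell$ form one free orbit under the spectral shifts by $q^{2\mathbb Z}$. See [FR, Corollary 2] and [HL, §3].

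Statement (G2) is published over $\mathbb C$ with $q$ not a root of unity. It applies here because the algebraic closure of $\mathbb C(q)$ is isomorphic to $\mathbb C$.

Clearly $\mathcal C_J\subset\mathcal C_{\mathbb Z}$. The modules $\mathcal F(L(a,b))$ lie in $\mathcal C_J$. By Lemma 3.1.1, those with $\ell<N$ run through the fundamental modules of $\mathcal C_{\mathbb Z}$, each exactly once. Hence $\mathcal C_J=\mathcal C_{\mathbb Z}$, and
$$K(\mathcal C_J)\text{ is the polynomial ring on the }[\mathcal F(L(a,b))],\quad1\le b-a+1<N.\tag{3.2.1}$$
This also holds over $\mathbb C(q)$. Indeed, each simple object is the composition factor containing the one-dimensional top weight space of a tensor product of these modules, so it is defined over $\mathbb C(q)$. By (G1) and exactness, $\mathcal F$ maps $\mathcal A$ to $\mathcal C_J$.

Let $\mathcal S$ be the smallest Serre subcategory of $\mathcal A$ which contains all $L(a,a+N)$ and is stable under convolution with $\mathcal A$ on both sides. It contains $L(a,b)$ for $b>a+N$, since this module is a quotient of $L(a,a+N)\circ L(a+N+1,b)$. By Lemma 3.1.1, $\mathcal F$ induces an exact tensor functor $\mathcal F'\colon\mathcal A/\mathcal S\to\mathcal C_J$.

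**Proposition 3.2.1.** *The functor $\mathcal F'$ is faithful and reflects isomorphisms.*

*Proof.* Give a variable $y_{a,b}$ the weight $\epsilon_a-\epsilon_{b+1}$, and consider
$$\mathbb Z[y_{a,b}\mid1\le b-a+1\le N]\longrightarrow K(\mathcal A/\mathcal S)_{q=1}\longrightarrow K(\mathcal C_J),$$
where $y_{a,b}\mapsto[L(a,b)]$. The first map preserves weights and is surjective by (G1). By (3.2.1), the composition is the substitution $y_{a,a+N-1}\mapsto1$.

The weights $\beta_a$ of these variables are linearly independent. So distinct monomials of the same weight remain distinct under the substitution. The second map is therefore injective on each weight component.

A non-zero object of $\mathcal A/\mathcal S$ has positive finite length, so its class at $q=1$ is non-zero. Thus the exact functor $\mathcal F'$ kills no non-zero object, and both assertions follow. ∎

### 3.3. The central objects $L_a$

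We first fix the $c_{ij}$. Define units of $\mathbf k[[u,v]]$ by
$$b_0=1,\qquad b_k(u,v)=q^{-k}(1+v)-q^k(1+u),\qquad b_{-k}(u,v)=b_k(v,u)\qquad(k>0).$$

**Lemma 3.3.1.** *There are units $c_k\in\mathbf k[[u,v]]$ $(k\in\mathbb Z)$ with $c_0=1$ and $c_k(u,v)c_{-k}(v,u)=1$, such that*
$$c_s\,c_{s+1}\cdots c_{s+N-1}=b_{s+N-1}/b_s\qquad(s\in\mathbb Z).\tag{3.3.1}$$

*Proof.* Any $N-1$ consecutive units extend uniquely to a solution of (3.3.1). Write $N=2m$ or $N=2m+1$, and put $c_k=1$ for $|k|<m$. In the odd case put also $c_{-m}=b_{-m}^{-1}$, which forces $c_m=b_m$. The sequence $c_{-k}(v,u)^{-1}$ is again a solution and has the same initial terms. So it equals $c_k(u,v)$. ∎

From now on $c_{ij}=c_{i-j}$ for any such sequence, so that (2.2.1) holds. The explicit choice made in [KKK, §4.6] is of this form.

By (2.2.2), we have
$$\varphi_N\cdots\varphi_1=\Bigl(\sum_\nu e(\nu)\prod_{k=1}^NP_{\nu_k\nu_{N+1}}(x_k,x_{N+1})\Bigr)r_N\cdots r_1.\tag{3.3.2}$$
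The factor in parentheses is $\mathfrak S_N$-invariant, so it commutes with $R(\beta_a)\otimes R(\alpha_j)$. Conjugation by $r_N\cdots r_1$ carries $R(\alpha_j)\otimes R(\beta_a)$ to this subalgebra by exchanging the factors. Hence, for every $R(\alpha_j)$-module $Y$, there is a homomorphism
$$R_{L_a,Y}\colon L_a\circ Y\to Y\circ L_a,\qquad u\otimes y\mapsto\varphi_N\cdots\varphi_1(y\otimes u).$$
Its degree is $-(\beta_a,\alpha_j)+2\delta(a\le j<a+N)$. Put
$$\sigma=(-1)^{\delta(j=a+N)},\qquad\kappa=\delta(a\le j\le a+N-2)+\delta(j=a+N),$$
and fix isomorphisms $\mathcal F(L_a)\simeq\mathbf k$.

**Lemma 3.3.2.** *For $Y=Z_m(j)$, the endomorphism $\mathcal F(R_{L_a,Y})$ of $\mathcal F(Y)$ is multiplication by $\sigma z^\kappa$.*

*Proof.* It suffices to treat $Y=\mathbf k[z]$. Then $\mathcal F(R_{L_a,Y})$ is a $\mathbf k[[z]]$-linear endomorphism of $V[[z]]$ commuting with $U_q(\mathfrak{sl}_N)$, so it is a scalar. Put $\zeta=q^{2j}(1+z)$. By (3.3.2), this endomorphism is induced by $\prod_{k=a}^{a+N-1}P_{kj}(0,z)$ times the product of the R-matrices that move $V_\zeta$ to the left through $V_{q^{2a}}\otimes\cdots\otimes V_{q^{2(a+N-1)}}$.

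Apply these R-matrices to $(u_N\otimes\cdots\otimes u_1)\otimes u_1$, and keep the terms with $u_1$ in the first factor. The first crossing fixes $u_1\otimes u_1$. If the moving factor acquires an index greater than $1$ at a later crossing, it never regains the index $1$. So the only such term is $g\,u_1\otimes(u_N\otimes\cdots\otimes u_1)$, where
$$g=\prod_{k=a}^{a+N-2}\frac{q(\zeta-q^{2k})}{\zeta-q^{2k+2}}=\frac{q^{-s}(1+z)-q^s}{q^{-s'}(1+z)-q^{s'}},\qquad s=a-j,\quad s'=s+N-1.$$
The vector $u_N\otimes\cdots\otimes u_1$ is non-zero in $\mathcal F(L_a)$, so the scalar is $g\prod_kP_{kj}(0,z)$.

The expression $q^{-k}(1+z)-q^k$ equals $b_k(0,z)$, $z$ or $-b_k(0,z)$ according as $k>0$, $k=0$ or $k<0$. Hence
$$g=(-1)^{\delta(a<j<a+N)}\,z^{\delta(j=a)-\delta(j=a+N-1)}\,\frac{b_s(0,z)}{b_{s'}(0,z)}.$$
By (3.3.1),
$$\prod_{k=a}^{a+N-1}P_{kj}(0,z)=(-z)^{\delta(a<j\le a+N)}\,\frac{b_{s'}(0,z)}{b_s(0,z)}.$$
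The product of the two expressions is $\sigma z^\kappa$. ∎

As in [KKK], we twist the convolution by a grading shift. Define a bilinear form by $B(\epsilon_a,\epsilon_b)=-\delta(b-a\in N\mathbb Z_{>0})$, and put
$$X\star Y=q^{B(\beta,\gamma)}X\circ Y$$
for $X,Y$ of weights $\beta,\gamma$. Since $\mathcal F'$ ignores the grading, it is a tensor functor for $\star$ as well. Note that
$$B(\beta_a,\gamma)=-(\epsilon_{a+N},\gamma),\qquad B(\gamma,\beta_a)=(\epsilon_a,\gamma).\tag{3.3.3}$$

**Theorem 3.3.3.** *For each $X\in\mathcal A/\mathcal S$ there is a unique morphism $R_a(X)\colon L_a\star X\to X\star L_a$ whose image under $\mathcal F'$ is the flip of the two tensor factors. It is an isomorphism, natural in $X$, and*
$$R_a(X\star Y)=(X\star R_a(Y))(R_a(X)\star Y),\qquad R_a(L_a)=\operatorname{id},\qquad R_b(L_a)R_a(L_b)=\operatorname{id}.$$
*That is, the $(L_a,R_a)$ form a commuting family of central objects.*

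*Proof.* All the listed properties hold for flips of vector spaces, since $\mathcal F(L_a)$ is one-dimensional. By Proposition 3.2.1, only existence needs proof.

Let $X=Z_m(j)$ and $Y=Z_{m+\kappa}(j)$. By Lemma 3.3.2 and faithfulness, the morphism $\sigma R_{L_a,Y}$ of $\mathcal A/\mathcal S$ vanishes on $L_a\circ z^mY$ and takes values in $z^\kappa Y\circ L_a$. Identifying $z^\kappa Y$ with $X$, we obtain a map $L_a\circ X\to X\circ L_a$ which $\mathcal F'$ sends to the flip.

Since $\kappa=\delta(a\le j<a+N)+(\epsilon_{a+N},\alpha_j)$, the degree of this map is
$$-(\beta_a,\alpha_j)+2\delta(a\le j<a+N)-2\kappa=-(\epsilon_a+\epsilon_{a+N},\alpha_j).$$
By (3.3.3), it has degree $0$ as a map $L_a\star X\to X\star L_a$.

The class of objects $X$ for which $R_a(X)$ exists is closed under shifts, direct sums and $\star$. It is also closed under quotients. Indeed, for $X'\subset X$ the composition $L_a\star X'\to(X/X')\star L_a$ is killed by $\mathcal F'$, hence is zero. We conclude by (Z). ∎

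On $Z_m(j)$, the morphism $R_a$ is induced by $\sigma z^{-\kappa}R_{L_a,\mathbf k[z]}$. This is the definition used in [KKK, §4.5], so by (Z) the two central structures coincide.

### 3.4. The category $\mathcal T_J$ and its Grothendieck ring

The category $\mathcal T_J$ has the same objects as $\mathcal A/\mathcal S$. For objects $X,Y$, each of a single weight,
$$\operatorname{Hom}_{\mathcal T_J}(X,Y)=\varinjlim\operatorname{Hom}_{\mathcal A/\mathcal S}(X\star L,\,Y\star L').$$
Here $L,L'$ run over the monomials in the $L_a$ for which the two sides have equal weight. If there are none, the space is zero. The transition maps are given by $-\star L_a$. The $R_a$ are used to reorder monomials, and to move them to the right when two morphisms are tensored.

The grading shift $q$ acts on $\mathcal T_J$. There is a canonical tensor functor $\Omega\colon\mathcal A/\mathcal S\to\mathcal T_J$ with $\Omega(L_a)\simeq\mathbf 1$.

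**Proposition 3.4.1.** *The category $\mathcal T_J$ is abelian and $\Omega$ is exact. We have $\mathcal F'=\widetilde{\mathcal F}\,\Omega$ for an exact faithful tensor functor $\widetilde{\mathcal F}\colon\mathcal T_J\to\mathcal C_J$.*

*Proof.* Through the isomorphisms $\mathcal F(L_a)\simeq\mathbf k$, the functor $\mathcal F'$ embeds each term of the direct limit in $\operatorname{Hom}(\mathcal F'X,\mathcal F'Y)$. Under these identifications every $R_a$ becomes an identity map. So the embeddings respect transition maps, composition and tensor products. This gives the faithful tensor functor $\widetilde{\mathcal F}$.

Let $f$ be a morphism of $\mathcal T_J$. Multiplying the weight components of its source and target by monomials does not change them up to isomorphism. We may therefore assume $f=\Omega(f_0)$. The functors $-\star L$ and filtered direct limits are exact, so the kernel and cokernel of $f_0$ are also a kernel and cokernel of $f$. Hence $\mathcal T_J$ is abelian, and $\Omega$ and $\widetilde{\mathcal F}$ are exact. ∎

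**Theorem 3.4.2.** *The functor $\widetilde{\mathcal F}$ induces a ring isomorphism $K(\mathcal T_J)_{q=1}\simeq K(\mathcal C_J)$.*

*Proof.* The functor $\Omega$ is exact and surjective on objects, and $\Omega(L_a)\simeq\mathbf1$. By (G1), the first of the ring homomorphisms
$$\mathbb Z[y_{a,b}\mid1\le b-a+1<N]\longrightarrow K(\mathcal T_J)_{q=1}\longrightarrow K(\mathcal C_J)$$
is surjective. The composition is bijective by (3.2.1). Hence both maps are bijective. ∎

### 3.5. Rigidity

**Theorem 3.5.1.** *Every object of $\mathcal T_J$ has a left dual and a right dual.*

*Proof.* Let $a<c<a+N$, and put $M=L(a,c-1)$ and $M'=L(c,a+N-1)$. There is an evident surjection $M\circ M'\to L_a$.

The module $M'\circ M$ lives in degrees $0$ and $1$, since only the crossing of the letters $c$ and $c-1$ has non-zero degree. Its vector with word $(a,\dots,a+N-1)$ has degree $1$. Every $x_k$ and $\tau_k$ raises the degree of this vector, and so kills it. This gives an injection $qL_a\to M'\circ M$.

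The definition of $B$ gives $M\star M'=q\,M\circ M'$ and $M'\star M=M'\circ M$. With $Y=q^{-1}M'$, we obtain non-zero morphisms in $\mathcal T_J$,
$$\varepsilon\colon M\star Y\to\mathbf1,\qquad\eta\colon\mathbf1\to Y\star M.$$
The modules $\widetilde{\mathcal F}(M)$ and $\widetilde{\mathcal F}(Y)$ are simple by Lemma 3.1.1. Hence the non-zero invariant pairing $\widetilde{\mathcal F}(\varepsilon)$ and the non-zero invariant tensor $\widetilde{\mathcal F}(\eta)$ are non-degenerate.

It follows that $\psi=(\varepsilon\star M)(M\star\eta)$ is an automorphism of $M$. Replace $\eta$ by $(Y\star\psi^{-1})\eta$. Then $\widetilde{\mathcal F}(\eta)$ is the coevaluation of the pairing $\widetilde{\mathcal F}(\varepsilon)$. By faithfulness, $M$ is left dual to $Y$. The choices $c=a+1$ and $c=a+N-1$ show that every $L(j)$ has both duals.

The module $Z_m(j)$ is an iterated extension of shifts of $L(j)$. Applying (Z) twice, we see that every object is the cokernel of a morphism between direct sums of shifts of products of the $Z_m(j)$. The theorem now follows from Lemma A.1, applied to $\widetilde{\mathcal F}$ followed by the forgetful functor. ∎

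Theorems 3.3.3, 3.4.2 and 3.5.1, together with Proposition 3.4.1, prove Theorem B.

## Appendix A. Duals in the presence of a fiber functor

**Lemma A.1.** *Let $\mathcal T$ be an essentially small $\mathbf k$-linear abelian tensor category with an exact faithful $\mathbf k$-linear tensor functor to finite-dimensional vector spaces. Then the objects with a left dual are closed under tensor products, extensions and cokernels. The same holds for right duals.*

*Proof.* By Tannaka reconstruction, such a category is tensor equivalent to the category of finite-dimensional right comodules over a bialgebra $H$ ([Sch]; see also [EGNO, §5.4]). Write the coaction on a comodule $X$ as $x_j\mapsto\sum_ix_i\otimes t_{ij}$. We claim that $X$ has a left dual if and only if the matrix $t=(t_{ij})$ is invertible over $H$.

Let $(y_j)$ be the basis of $Y=X^*$ dual to $(x_j)$, and consider a coaction $y_j\mapsto\sum_iy_i\otimes s_{ji}$. The evaluation $Y\otimes X\to\mathbf k$ is colinear exactly when $st=1$. The coevaluation $\mathbf k\to X\otimes Y$ is colinear exactly when $ts=1$. Conversely, suppose that $t$ has an inverse $s$. Inverting $\Delta(t_{ij})=\sum_kt_{ik}\otimes t_{kj}$ gives $\Delta(s_{ij})=\sum_ks_{kj}\otimes s_{ik}$, and the counit sends $s$ to the identity matrix. So the formula above does define a coaction. This proves the claim.

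The matrix of an extension is block triangular, and its diagonal blocks are the matrices of the subobject and the quotient. It is invertible if they are.

If $X_1$ and $X_0$ have left duals, the cokernel of $f\colon X_1\to X_0$ has the kernel of the transpose of $f$ as a left dual. Indeed, these are dual vector spaces, and their evaluation and coevaluation are colinear because they are induced from those of $X_0$.

A tensor product has the reversed product of the duals as its dual. The statements for right duals follow by reversing the tensor product. ∎

## References

[BKM] J. Brundan, A. Kleshchev and P. J. McNamara, *Homological properties of finite type Khovanov–Lauda–Rouquier algebras*, Duke Math. J. 163 (2014).

[CP] V. Chari and A. Pressley, *Quantum affine algebras and affine Hecke algebras*, Pacific J. Math. 174 (1996).

[CS] K. Coulembier and A. Sherman, *Absolutely flat algebras in tensor categories*, arXiv:2608.13137.

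[EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Amer. Math. Soc., 2015.

[EP] P. Etingof and D. Penneys, *Rigidity of non-negligible objects of moderate growth in braided categories*, arXiv:2412.17681.

[FR] E. Frenkel and N. Reshetikhin, *The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras*, Contemp. Math. 248 (1999).

[HL] D. Hernandez and B. Leclerc, *Cluster algebras and quantum affine algebras*, Duke Math. J. 154 (2010).

[Kas] M. Kashiwara, *On level-zero representations of quantized affine algebras*, Duke Math. J. 112 (2002).

[Kat] S. Kato, *Poincaré–Birkhoff–Witt bases and Khovanov–Lauda–Rouquier algebras*, Duke Math. J. 163 (2014).

[KK] S.-J. Kang and M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012).

[KKK] S.-J. Kang, M. Kashiwara and M. Kim, *Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras*, Invent. Math. 211 (2018); arXiv:1304.0323.

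[KKOP] M. Kashiwara, M. Kim, S.-j. Oh and E. Park, *Localizations for quiver Hecke algebras*, arXiv:1901.09319.

[KL] M. Khovanov and A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

[KLo] A. Kleshchev and J. Loubert, *Affine cellularity of Khovanov–Lauda–Rouquier algebras of finite types*, arXiv:1310.4467.

[KR] A. Kleshchev and A. Ram, *Representations of Khovanov–Lauda–Rouquier algebras and combinatorics of Lyndon words*, Math. Ann. 349 (2011).

[McN] P. J. McNamara, *Finite dimensional representations of Khovanov–Lauda–Rouquier algebras I: finite type*, J. Reine Angew. Math. 707 (2015).

[Mur] H. Murata, *Affine highest weight structures on module categories over quiver Hecke algebras*, arXiv:2412.12903.

[R] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[Sch] P. Schauenburg, *Tannaka duality for arbitrary Hopf algebras*, Algebra Berichte 66, 1992.

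[T] M. Takeuchi, *Free Hopf algebras generated by coalgebras*, J. Math. Soc. Japan 23 (1971).

[V] L. Vera, *Categorification of the adjoint action of quantum groups*, arXiv:2001.11551.

[Z] A. Zelevinsky, *Induced representations of reductive $p$-adic groups II*, Ann. Sci. École Norm. Sup. 13 (1980).
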